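# Directional Error Control for Gatekeeping on Arbitrary Directed Acyclic Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gatekeeping procedure arranges hypotheses on a directed acyclic graph and tests each at a fixed level, provided that all of its predecessors were rejected. If the levels add up to at most $\alpha$ on every set of mutually unordered hypotheses, the familywise Type I error rate is at most $\alpha$. Rejections are usually reported with a sign, and the standard argument does not cover wrong signs. We prove that for jointly normal estimators and $\alpha\le 1/4$, the probability of any false rejection or wrong sign is at most $\alpha$. The graph, the number of hypotheses, the means and the correlation matrix are all arbitrary, and the procedure needs no modification. For every $\alpha<1$ we obtain the bound $\alpha+\alpha^2/(4-2\alpha)$.

## 1 Introduction

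Suppose that an analyst observes standardized estimators
$$X_j=\theta_j+Z_j,\qquad j=1,\dots,n,\qquad \mathbf Z\sim N(0,\Sigma),$$
where $\Sigma$ is an unknown, possibly singular, correlation matrix. The hypotheses of interest are $H_j:\theta_j=0$, and the design of the study often ranks them. In a clinical trial, a secondary endpoint is examined only after success on the primary one, and a low dose only after success on a higher one. With several doses and endpoints, the ranking is a partial order in which lines of testing branch and merge. Gatekeeping procedures use this order to test at levels well above the Bonferroni level $\alpha/n$.

An analyst who rejects $H_j$ will also say whether the effect is beneficial or harmful. The relevant error rate is therefore the *mixed directional familywise error rate*,
$$\mathrm{mdFWER}=\Pr(\text{some rejected }H_j\text{ has }\theta_jX_j\le 0),$$
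which counts wrong signs as well as rejections of true nulls.

For stepwise procedures, control of Type I errors does not imply control of the mdFWER (Shaffer, 1980). The difficulty is plain in gatekeeping. A true null shields everything behind it, because passing it is already an error. A nonzero parameter can produce a wrong sign, but it can also be passed correctly, and then every hypothesis behind it offers a new opportunity for error.

We show that under normality these opportunities do not accumulate. Our main result, Theorem 2, states that every fixed-level gatekeeping procedure that satisfies the usual Bonferroni condition at a level $\alpha\le1/4$ has $\mathrm{mdFWER}\le\alpha$, whatever the correlations. This settles the directional problem for this class of procedures at all conventional levels.

The proof rests on the fact that the set of outcomes on which a hypothesis is reached without error is convex. Conditionally on a convex set, a normal statistic cannot have too much mass in both tails. So at each hypothesis, either a wrong sign is much less likely than stopping, or a correct rejection is so unlikely that we can afford to count it as an error. In the second case everything behind that hypothesis can be ignored.

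Section 2 reviews earlier work. Section 3 defines the procedures and proves a slightly weaker bound that holds at every level. Section 4 refines the argument to give exact control. Section 5 works through a trial design, and Section 6 describes what remains open. The lemmas are proved in the Appendix.

**Notation.** We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\bar\Phi=1-\Phi$. For a strict partial order $\prec$ on $\{1,\dots,n\}$, we call $i$ a *predecessor* of $j$ if $i\prec j$; on a graph, this means that a directed path leads from $i$ to $j$. A *chain* is a totally ordered subset, and an *antichain* is a subset with no two comparable elements. A *tail event* is an event $\{Z_j\ge k\}$ or $\{-Z_j\ge k\}$ with $k>0$.

## 2 Review

Testing in a prespecified sequence is treated by Maurer, Hothorn and Lehmacher (1995), and sequences of families by Westfall and Krishen (2001). Branching arrangements appear in Dmitrienko et al. (2007), Meinshausen (2008) and Rosenbaum (2008), and Goeman and Solari (2010) give a general theory. For fixed levels the Type I argument is short. A false rejection requires the rejection of a true null that has no true null among its predecessors. Such nulls form an antichain, so Bonferroni's inequality applies to them.

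The study of directional errors in stepwise testing goes back to Shaffer (1980). She proved control for a step-down procedure with independent statistics under conditions on their distributions, and gave a Cauchy counterexample. Finner (1999), Sarkar, Sen and Finner (2004) and Guo and Romano (2015) treat further procedures and special forms of dependence. Westfall, Bretz and Tobias (2013) examine closed procedures used in clinical trials, largely by numerical methods.

The closest work is that of Grandhi, Guo and Romano (2019), who consider a single chain. They show that testing every hypothesis at level $\alpha$ controls the mdFWER under independence and certain positive dependence conditions, given assumptions on the marginal distributions. They also show that it can fail under arbitrary dependence. Their remedy is to halve the level at every step, and this cannot be improved without further assumptions.

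Joint normality alone is not a general safeguard: Dobriban (2026) showed that the Benjamini–Hochberg procedure can exceed its level for correlated two-sided normal tests. We know of no published directional guarantee for gatekeeping on trees or general graphs under an unrestricted correlation matrix.

## 3 Gatekeeping procedures that declare signs

Fix a partial order $\prec$ and levels $\alpha_j\in(0,1)$. Put $t_j=\alpha_j/2$ and $c_j=\bar\Phi^{-1}(t_j)$.

**Requirement (A).** $\sum_{j\in A}\alpha_j\le\alpha$ for every antichain $A$.

**Definition 1.** *Level-$\alpha$ directional gatekeeping procedure*

1. Before seeing the data, choose an order and levels that satisfy (A).
2. Reject $H_j$ if $|X_j|\ge c_j$ and $|X_i|\ge c_i$ for every $i\prec j$.
3. For each rejected $H_j$, declare that $\theta_j$ has the sign of $X_j$.

Three examples indicate the scope of the definition.

(a) *Serial families.* Each family precedes the next, and $\alpha$ is divided among the members of each family. Families of size one give the fixed-sequence procedure.

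(b) *Trees.* The root has level $\alpha$, and each node divides its level among its children. A failure on one branch does not stop the others.

(c) *Grids.* Hypotheses are indexed by dose and endpoint and ordered coordinatewise, so that branches also merge.

Throughout, $a=\alpha/2$.

**Theorem 1.** *For every $\alpha\in(0,1)$, every $\boldsymbol\theta$ and every $\Sigma$, the procedure of Definition 1 satisfies*
$$\mathrm{mdFWER}\le a+\frac a{1-a}=\alpha+\frac{\alpha^2}{4-2\alpha}.$$

Changing the signs of coordinates preserves the model, so we assume from now on that $\theta_j\ge0$ for all $j$.

The analysis uses an auxiliary interval $I_j=[c_j,b_j)$ for each node, where $c_j\le b_j\le\infty$, and where $b_j=c_j$ is required if $\theta_j=0$. A rejection with $X_j\notin I_j$ will be counted as an error, whether or not it is one. These intervals may depend on $\boldsymbol\theta$ and $\Sigma$, since they play no part in the procedure. Define
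$$G_j=\{X_i\in I_i\text{ for all }i\prec j\},\qquad d_j=\frac1{t_j}\Pr\big(G_j,\ |X_j|\ge c_j,\ X_j\notin I_j\big).$$

**Lemma 1.** *For any such choice of intervals,*
$$\mathrm{mdFWER}\le a\max_{C}\sum_{j\in C}d_j,$$
*where the maximum is over all chains $C$.*

The next lemma controls the two tails. It is a form of the one-dimensional case of Caffarelli's (2000) contraction theorem, and we prove it directly.

**Lemma 2.** *Let $G$ be the event that $\mathbf X$ lies in a given product of intervals, with $\gamma=\Pr(G)>0$. Let $Y$ be one of $\pm X_j$ or $\pm Z_j$. For $c>0$ put*
$$t=\bar\Phi(c),\qquad e=\Pr(G,\,Y\le-c),\qquad r=\Pr(G,\,Y\ge c).$$

(i) *If $r=\gamma\bar\Phi(c-\mu)$ for a real $\mu$, then $\Pr(G,\,Y\le y)\le\gamma\Phi(y-\mu)$ for all $y\le c$.*

(ii) $er\le t^2\gamma^2$.

(iii) *If $1\le\lambda<1/t$ and $r\ge\lambda t\gamma$, then $e\le \dfrac{t(\gamma-r)}{\lambda(1-\lambda t)}$.*

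(iv) *At least one of $e\le\dfrac{t(\gamma-r)}{1-t}$ and $r\le\dfrac{t(\gamma-e)}{1-t}$ holds.*

We choose the intervals node by node, taking predecessors first. When node $j$ is reached, the quantities
$$\gamma_j=\Pr(G_j),\qquad e_j=\Pr(G_j,\,X_j\le-c_j),\qquad r_j=\Pr(G_j,\,X_j\ge c_j)$$
are already determined. To *open* node $j$ is to take $b_j=\infty$, which gives $d_j=e_j/t_j$. To *close* it is to take $b_j=c_j$, which gives $d_j=(e_j+r_j)/t_j$ and $d_k=0$ for every $k\succ j$. Whatever the choices,
$$\gamma_k\le r_j\quad\text{whenever }j\prec k.\tag{1}$$

**Basic rule.** Open node $j$ if $\theta_j>0$ and $e_j\le t_j(\gamma_j-r_j)/(1-t_j)$. Otherwise close it.

**Lemma 3.** *Suppose that every node of a nonempty chain $C$ is treated by the basic rule, and that $G_j\subseteq S$ for some event $S$ and all $j\in C$. Then there are a tail event $T$ and a number $0\le u\le\Pr(S\cap T)$ such that*
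$$\sum_{j\in C}d_j\le\frac u{\Pr(T)}+\frac{\Pr(S)-u}{1-a}.\tag{2}$$

*Proof of Theorem 1.* Use the basic rule at every node, and take $S$ to be the whole space. The right side of (2) is then at most $1+1/(1-a)$. Lemma 1 gives the result. ∎

## 4 Exact control

**Theorem 2.** *If $\alpha\le1/4$, the procedure of Definition 1 satisfies $\mathrm{mdFWER}\le\alpha$ for every $\boldsymbol\theta$ and every $\Sigma$.*

The excess in Theorem 1 comes from nodes with a very small positive mean, for which opening and closing are both slightly too expensive. We add a third option. To *trim* node $j$ is to take $b_j=c_j+\theta_j$. The analysis then continues past $j$ only on the narrow slab
$$S_j=\{c_j-\theta_j\le Z_j<c_j\}.$$
Put
$$h_j=\bar\Phi(c_j+\theta_j)/t_j\le 1 .$$
A positive mean reduces the wrong-sign tail by the fraction $1-h_j$. We will see that this saving pays for all later errors inside the slab.

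Call a node *late* if one of its predecessors has been trimmed, and *early* otherwise. Late nodes are treated by the basic rule, and early nodes as follows.

**Modified rule.**

1. If $e_j+r_j\le t_j(1+\gamma_j)$, close the node.
2. Otherwise, if $e_j\le t_j(\gamma_j-r_j)$, open it.
3. Otherwise, trim it.

An early node with $\theta_j=0$ is closed, as required. Indeed $\max(e_j,r_j)\le t_j$ for such a node, and $\min(e_j,r_j)\le t_j\gamma_j$ by Lemma 2(ii). An early node with $\gamma_j=0$ is closed as well.

**Lemma 4.** *Let $a\le1/8$. A trimmed node $j$ satisfies $h_j>4/5$ and $d_j\le h_j+\gamma_j$.*

**Lemma 5.** *Let $a\le1/8$, $\theta_j>0$ and $h_j\ge4/5$. For every tail event $T$ and every $0\le u\le\Pr(S_j\cap T)$,*
$$\frac u{\Pr(T)}+\frac{\Pr(S_j)-u}{1-a}\le1-h_j.$$

Lemma 5 places no restriction on $\Pr(T)$. This is what allows the levels to fall where the graph branches and to rise where it merges.

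*Proof of Theorem 2.* By Lemma 1 it suffices to show that $\sum_{k\in C}d_k\le2$ for every chain $C$.

Suppose that $i$ is trimmed and precedes every node of a chain $C'$. All nodes $k\in C'$ are late and have $G_k\subseteq S_i$. Lemmas 3–5 therefore give
$$\sum_{k\in C'}d_k\le1-h_i.\tag{3}$$

An early open node has $d_k\le\gamma_k-r_k$. If $C$ consists entirely of such nodes, the sum telescopes by (1) and is at most $1$. Otherwise let $j$ be the first node of $C$ that is not an early open node. By (1), the nodes of $C$ before $j$ contribute at most $1-\gamma_j$. There are three cases.

- If $j$ is early and closed, then $d_j\le1+\gamma_j$ and the later nodes contribute nothing. The total is at most $2$.
- If $j$ is trimmed, Lemma 4 and (3) bound the total by $(1-\gamma_j)+(h_j+\gamma_j)+(1-h_j)=2$.
- If $j$ is late, it has a trimmed predecessor $i$, which need not belong to $C$. By (3), node $j$ and the later nodes of $C$ contribute at most $1$. The total is again at most $2$. ∎

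*Remark.* The bound cannot be lowered even if no parameter is zero. Take the chain $1\prec2$ with $\alpha_1=\alpha_2=\alpha$, $Z_2=-Z_1$ and $\theta_1=\theta_2=\varepsilon>0$. The probability of a wrong sign is $2\bar\Phi(c_1+\varepsilon)$, which tends to $\alpha$ as $\varepsilon\to0$.

The bound is also nearly attained on every graph for which some antichain $A$ has $\sum_{j\in A}\alpha_j=\alpha$. Take $\Sigma=I$ and $\theta_j=0$ on $A$, and let the other means tend to infinity. The mdFWER tends to $1-\prod_{j\in A}(1-\alpha_j)\ge1-e^{-\alpha}$.

## 5 A trial with two doses and three endpoints

Let $H_{k\ell}$ concern dose $k\in\{1,2\}$ and endpoint $\ell\in\{1,2,3\}$. It is tested only if every other $H_{k'\ell'}$ with $k'\le k$ and $\ell'\le\ell$ was rejected. This design is neither a tree nor a series of families: $H_{22}$ needs both $H_{12}$ and $H_{21}$, whereas $H_{13}$ needs only the first of these.

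Antichains have at most two elements, and $H_{11}$ and $H_{23}$ are comparable with all the other hypotheses. Hence (A) holds with level $\alpha$ for these two and level $\alpha/2$ for the rest. The table gives the critical values for $\alpha=0.05$. For comparison, it also gives those obtained by halving the level once more at each generation, by analogy with Grandhi, Guo and Romano (2019).

| Hypotheses | Level | Critical value | With halving |
|---|---|---|---|
| $H_{11}$ | 0.05 | 1.96 | 1.96 |
| $H_{12},H_{21}$ | 0.025 | 2.24 | 2.50 |
| $H_{13},H_{22}$ | 0.025 | 2.24 | 2.73 |
| $H_{23}$ | 0.05 | 1.96 | 2.73 |

By Theorem 2, the third column already protects all the directional claims simultaneously. This remains so if endpoints are negatively correlated, or if the treatment helps on some and harms on others.

## 6 Discussion

For normal estimators, the Bonferroni condition that justifies fixed-level gatekeeping also justifies the signs reported with it. Since $\Sigma$ may be singular, the statistics can be overlapping or linearly dependent contrasts. Standard errors may also be replaced by known upper bounds, which only lowers the effective levels.

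The result has three limits. First, for $\alpha>1/4$ we have proved only the bound of Theorem 1. Second, we do not prove finite-sample control with estimated variances. Third, each hypothesis has one fixed level and needs all of its predecessors. Procedures that pool recycled levels, such as general graphical procedures (Bretz et al., 2009), are not covered. Their critical values depend on the data, and the event of reaching a hypothesis at a given level need not be convex.

## References

Bretz, F., Maurer, W., Brannath, W. and Posch, M. (2009). A graphical approach to sequentially rejective multiple test procedures. *Statistics in Medicine* 28, 586–604.

Caffarelli, L. A. (2000). Monotonicity properties of optimal transportation and the FKG and related inequalities. *Communications in Mathematical Physics* 214, 547–563.

Dilworth, R. P. (1950). A decomposition theorem for partially ordered sets. *Annals of Mathematics* 51, 161–166.

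Dmitrienko, A., Wiens, B. L., Tamhane, A. C. and Wang, X. (2007). Tree-structured gatekeeping tests in clinical trials with hierarchically ordered multiple objectives. *Statistics in Medicine* 26, 2465–2478.

Dobriban, E. (2026). The Benjamini–Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.

Finner, H. (1999). Stepwise multiple test procedures and control of directional errors. *Annals of Statistics* 27, 274–289.

Goeman, J. J. and Solari, A. (2010). The sequential rejection principle of familywise error control. *Annals of Statistics* 38, 3782–3810.

Grandhi, A., Guo, W. and Romano, J. P. (2019). Control of directional errors in fixed sequence multiple testing. *Statistica Sinica* 29, 1047–1064.

Guo, W. and Romano, J. P. (2015). On stepwise control of directional errors under independence and some dependence. *Journal of Statistical Planning and Inference* 163, 21–33.

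Maurer, W., Hothorn, L. and Lehmacher, W. (1995). Multiple comparisons in drug clinical trials and preclinical assays: a-priori ordered hypotheses. *Biometrie in der chemisch-pharmazeutischen Industrie* 6, 3–18.

Meinshausen, N. (2008). Hierarchical testing of variable importance. *Biometrika* 95, 265–278.

Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Scientiarum Mathematicarum* 34, 335–343.

Rosenbaum, P. R. (2008). Testing hypotheses in order. *Biometrika* 95, 248–252.

Sarkar, S. K., Sen, P. K. and Finner, H. (2004). On two results in multiple testing. *IMS Lecture Notes–Monograph Series* 47, 89–99.

Shaffer, J. P. (1980). Control of directional errors with stagewise multiple test procedures. *Annals of Statistics* 8, 1342–1347.

Westfall, P. H., Bretz, F. and Tobias, R. D. (2013). Directional error rates of closed testing procedures. *Statistics in Biopharmaceutical Research* 5, 345–355.

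Westfall, P. H. and Krishen, A. (2001). Optimally weighted, fixed sequence and gatekeeper multiple testing procedures. *Journal of Statistical Planning and Inference* 99, 25–40.

## Appendix A: Proofs

We use two consequences of the log-concavity of $\bar\Phi$:
$$\bar\Phi(c+\mu)\,\bar\Phi(c-\mu)\le\bar\Phi(c)^2,\tag{4}$$
$$x\mapsto\bar\Phi(x+\delta)/\bar\Phi(x)\ \text{ is nonincreasing for each }\delta\ge0.\tag{5}$$

### A.1 Proof of Lemma 1

Suppose that $H_j$ is rejected in error. Then $X_j\notin I_j$, because either $X_j\le-c_j$, or $\theta_j=0$ and $I_j$ is empty. Choose $i$ minimal among the nodes $i\preceq j$ with $X_i\notin I_i$. Then $G_i$ occurs, and $|X_i|\ge c_i$ because $H_j$ was rejected. Hence
$$\mathrm{mdFWER}\le\sum_it_id_i.$$

We claim that there are weights $w_C\ge0$, indexed by chains, such that
$$\sum_{C\ni i}w_C=t_i\ \text{ for all }i,\qquad\sum_Cw_C=\max_{A\text{ antichain}}\sum_{i\in A}t_i.$$
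Dilworth's (1950) theorem states that a finite partially ordered set can be partitioned into as many chains as its largest antichain has elements. If $t_i=n_i/N$ with positive integers $n_i$ and $N$, replace each $i$ by $n_i$ mutually incomparable copies. Apply the theorem and give each resulting chain weight $1/N$. A chain contains at most one copy of each node, so the claim follows. For general $t_i$, approximate by rationals and take a convergent subsequence of the weights.

By (A), $\sum_Cw_C\le a$. Therefore
$$\sum_it_id_i=\sum_Cw_C\sum_{i\in C}d_i\le a\max_C\sum_{i\in C}d_i.\qquad∎$$

### A.2 Proof of Lemma 2

(i) Write $\mathbf X=Y\mathbf v+\mathbf W$, where $\mathbf v$ is a fixed vector and $\mathbf W$ is normal and independent of $Y$. Let $K$ be the convex set defining $G$, and put $g(y)=\Pr(y\mathbf v+\mathbf W\in K)$. Prékopa's (1973) theorem states that marginals of log-concave functions are log-concave. Applied on the affine support of $\mathbf W$, it shows that $g$ is log-concave. If $\mathbf W$ is constant, $g$ is simply the indicator of an interval.

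The conditional density of $Y$ given $G$ is $g(y)\varphi(y-\mathrm EY)/\gamma$. Its ratio $L(y)$ to $\varphi(y-\mu)$ is log-concave. Put
$$\Delta(y)=\Pr(Y\le y\mid G)-\Phi(y-\mu)=\int_{-\infty}^y\{L(z)-1\}\varphi(z-\mu)\,dz.$$
Then $\Delta(c)=\Delta(\infty)=0$. Suppose that $\Delta(y)>0$ for some $y<c$. There are then points $z_1<y<z_2<c$ with $L(z_1)>1>L(z_2)$. Log-concavity forces $L<1$ on $[z_2,\infty)$, so $\Delta(\infty)<\Delta(c)$, a contradiction.

(ii) If $r=0$ or $r=\gamma$, then $er=0$. Otherwise write $r=\gamma\bar\Phi(c-\mu)$. Part (i) gives $e\le\gamma\bar\Phi(c+\mu)$, and (4) applies.

(iii) If $r=\gamma$, then $e=0$. Otherwise define $\mu$ as above, and define $\mu_0$ by $\bar\Phi(c-\mu_0)=\lambda t$, so that $\mu\ge\mu_0$. Using (i), (5) and (4) in turn,
$$\frac e{\gamma-r}\le\frac{\bar\Phi(\mu+c)}{\bar\Phi(\mu-c)}\le\frac{\bar\Phi(\mu_0+c)}{\bar\Phi(\mu_0-c)}\le\frac{t/\lambda}{1-\lambda t}.$$

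(iv) If $r\ge t\gamma$, the first inequality is (iii) with $\lambda=1$. If $e\ge t\gamma$, the second follows in the same way from $-Y$. If both are below $t\gamma$, then $e<t\gamma\le t(\gamma-r)/(1-t)$. ∎

### A.3 Proof of Lemma 3

Requirement (A) gives $t_j\le a$, so an open node has $d_j\le(\gamma_j-r_j)/(1-a)$. If all nodes of $C$ are open, (1) shows that the sum is at most $\Pr(S)/(1-a)$. We then take $u=0$ and any tail event $T$.

Otherwise let $j$ be the first closed node of $C$. The earlier nodes contribute at most $\{\Pr(S)-\gamma_j\}/(1-a)$, and the later nodes contribute nothing.

If $r_j\le t_j(\gamma_j-e_j)/(1-t_j)$, take $u=e_j$ and $T=\{-Z_j\ge c_j\}$. Since $\theta_j\ge0$, we have $u\le\Pr(S\cap T)$.

If not, Lemma 2(iv) gives $e_j\le t_j(\gamma_j-r_j)/(1-t_j)$. As the node was closed, we must have $\theta_j=0$. Take $u=r_j$ and $T=\{Z_j\ge c_j\}$; again $u\le\Pr(S\cap T)$.

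In both cases $\Pr(T)=t_j$ and
$$d_j=\frac{e_j+r_j}{t_j}\le\frac u{t_j}+\frac{\gamma_j-u}{1-a}.$$
Adding the earlier nodes gives (2). ∎

### A.4 Proof of Lemma 4

Drop the index $j$, and put $x=e/t$ and $y=r/t$. We have $\gamma>0$, $x\le h\le1$, and $xy\le\gamma^2$ by Lemma 2(ii).

For $\lambda=6/5$ and $t\le1/8$ we have $\lambda(1-\lambda t)\ge1.02$. If $y\ge6\gamma/5$, Lemma 2(iii) would give $e\le t(\gamma-r)$, and the node would not have been trimmed. So $y<6\gamma/5$.

Since the node was not closed, $x+y>1+\gamma$. It follows that
$$h\ge x>1-\gamma/5\ge4/5.$$
The same inequality and $x\le1$ give $y>\gamma$. Hence $x\le\gamma^2/y<\gamma$, so $\gamma>4/5$. In particular,
$$h(1+\gamma)>1.\tag{6}$$

Now $d=x+y'$, where $y'=\Pr(G,\,Z\ge c)/t\le1$. If $y'\le\gamma$, then $d\le h+\gamma$, as required.

Suppose that $y'>\gamma$. Since $ty'\le t<\gamma$, we can write $ty'=\gamma\bar\Phi(c-\mu)$ with $\mu>0$. Apply Lemma 2(i) to $Z$, and then (5) and (4):
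$$e=\Pr(G,\,Z\le-c-\theta)\le\gamma\bar\Phi(c+\mu+\theta)\le\gamma h\,\bar\Phi(c+\mu)\le\frac{h\gamma^2t}{y'}.$$
Thus $d\le y'+h\gamma^2/y'$. The right side is convex in $y'\in[\gamma,1]$, so it is enough to check the endpoints. At $y'=\gamma$ it equals $\gamma+h\gamma\le\gamma+h$. At $y'=1$ it equals $1+h\gamma^2$, and by (6),
$$h+\gamma-(1+h\gamma^2)=(1-\gamma)\{h(1+\gamma)-1\}\ge0.\qquad∎$$

### A.5 Proof of Lemma 5

Drop the index $j$, and put
$$\rho=\bar\Phi(c-\theta),\qquad s=\Pr(S)=\rho-t,\qquad\tau=\Pr(T),\qquad v=u/s\in[0,1].$$
By (4), $h\le t/\rho$. Consequently
$$s/\rho\le1-h,\qquad\rho\le5t/4,\qquad s\le t/4,\qquad\rho/(1-a)\le5/28<1/4.$$
The expression to be bounded equals
$$\frac s\rho\left\{\frac{v\rho}\tau+(1-v)\frac\rho{1-a}\right\}.$$
It therefore suffices to prove
$$\frac{v\rho}\tau\le1-\frac{1-v}4.\tag{7}$$

Write $T=\{W\ge k\}$, where $W$ is standard normal with correlation $\kappa$ to $Z$. Since $\rho<1/2$, we have $Z>0$ on $S$. For $0<z<k$,
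$$\Pr(T\mid Z=z)\le\bar\Phi\big(\sqrt{k^2-z^2}\big).\tag{8}$$
Indeed, if $|\kappa|=1$ the left side is zero. Otherwise it equals $\bar\Phi\{(k-\kappa z)/\sqrt{1-\kappa^2}\}$, where $k-\kappa z>0$ and
$$(k-\kappa z)^2-(1-\kappa^2)(k^2-z^2)=(z-\kappa k)^2\ge0.$$

*Case 1: $\tau\ge\rho$.* Here $v\rho/\tau\le v$, which implies (7).

*Case 2: $t<\tau<\rho$.* Here $c-\theta<k<c$. The part of $S$ on which $Z<k$ has probability $\rho-\tau$. By (8), at least half of that probability lies outside $T$. Hence $s(1-v)\ge(\rho-\tau)/2$, and
$$\frac{v\rho}\tau\le v+\frac{\rho-\tau}t\le v+\frac{2s}t(1-v)\le v+\frac{1-v}2.$$
This implies (7).

*Case 3: $\tau\le t$.* Here $k\ge c$. The function $Q(x)=2\bar\Phi(\sqrt x)$ is the $\chi_1^2$ survival function. The $\chi^2_1$ density is log-convex, so $Q$ is log-convex by Hölder's inequality. Together with $Q(0)=1$, this gives $Q(k^2)\ge Q(c^2)Q(k^2-c^2)$, that is,
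$$\bar\Phi\big(\sqrt{k^2-c^2}\big)\le\frac\tau{2t}.$$
Since $0<Z<c$ on $S$, (8) yields $v\le\tau/(2t)$. Therefore $v\rho/\tau\le\rho/(2t)\le5/8<3/4$, which implies (7). ∎
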